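# Optimal miniband dispersion law for stable high-frequency gain in semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the miniband dispersion law that gives the largest high-frequency gain at nonnegative static differential conductivity. In the relaxation-time approximation the problem is solved exactly, at every bias and frequency, for single-valley minibands with a given lightest mass $m$. The optimum consists of parabolic arcs and flat parts. For any miniband the gain is smaller than $\sigma_0/\omega\tau$, where $\sigma_0=ne^2\tau/m$. Without optic-phonon emission, positive static differential conductivity also requires $\Omega_c\tau<1.6405$, and this limit is sharp. An explicit "sawtooth" law attains the gain limit as $\omega\tau\to\infty$, which is four times the peak Bloch gain of a sinusoidal miniband. In this limit its current-voltage characteristic is monotonic up to the operating point, and it is stable against axial space-charge waves of every wavelength for plasma frequencies up to $\omega/10$.

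## I. Introduction

A biased semiconductor superlattice is one of the oldest candidates for a tunable terahertz amplifier [1,2]. Its electrons oscillate at the Bloch frequency $\Omega_c=eE_cd/\hbar$, where $E_c$ is the static field and $d$ is the period. For a sinusoidal miniband, a weak signal is amplified only where the static differential conductivity is negative [3]. The field then breaks up into domains.

Romanov, Mourokh and Horing [4] showed that anharmonic Bloch oscillations can amplify at positive static differential conductivity. They compared sinusoidal and parabolic minibands and proposed as optimal a "superquadratic" law, in which the mass is lighter in the upper part of the band. This proposal was developed in Refs. [5,6], and the parabolic law was extended to finite temperatures in Ref. [7]. Other routes to domain-free gain rely on an ac pump [8] or on tunneling between minibands [9].

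Refs. [4–7] treat particular families of dispersion laws and judge stability by the sign of the static differential conductivity. To our knowledge, neither the largest possible gain nor the stability of such an amplifier at finite wavelengths has been established. We address both questions and obtain the following results.

1. Limits on the bias and the gain that hold for every miniband and temperature, Eqs. (12) and (14).
2. The exact maximal gain of a single-valley miniband, together with the law that produces it, Eq. (18).
3. An explicit law with gain $\sigma_0/\omega\tau$ at large $\omega\tau$. The corresponding coefficient is $1/4$ for the sinusoidal law, which is unstable. At fixed bias it is at most $0.553$ for every cold superquadratic law of the same lightest mass.
4. A kinetic proof that this gain coexists with stability at all axial wave numbers, up to a doping at which the plasma frequency is $\omega/10$.

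Section II contains the general relations and Section III the universal limits. The optimization is carried out in Section IV. Section V treats the explicit law, Section VI treats space-charge waves, and Section VII gives the conclusions.

## II. General Relations

Multiplying the dispersion law by a constant multiplies the low-temperature conductivity by the same constant. A comparison of laws therefore needs a normalization. We fix the lightest mass by requiring

$$\partial^2\varepsilon/\partial k_3^2\le\hbar^2/m ,\tag{1}$$

where $k_3$ is the wave number along the axis. Downward jumps of the velocity are allowed.

The lowest band of any periodic Schrödinger operator with mass $m$ obeys Eq. (1). Indeed, by the variational principle $\varepsilon-\hbar^2k^2/2m$ is a minimum of functions linear in $\mathbf k$, and so it is concave. For the superquadratic law, $m$ is the lighter of its two masses. We also assume $\varepsilon(-\mathbf k)=\varepsilon(\mathbf k)$.

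We measure time in units of the relaxation time $\tau$, velocity in units of $\hbar/md$, and energy in units of $\hbar^2/md^2$. We put $\theta=k_3d$, $v=\partial\varepsilon/\partial\theta$, $X=eEd\tau/\hbar$, and

$$x=\Omega_c\tau,\qquad y=1/x,\qquad B=\pi y,\qquad w=\omega\tau,\qquad r=\omega/\Omega_c=wy .\tag{2}$$

Integrating the Boltzmann equation $\partial_tf+X\partial_\theta f=f_0-f$ along its characteristics gives the mean velocity

$$J(t)=\int_0^\infty e^{-s}\,u\!\left(\int_{t-s}^tX\,dt'\right)ds,\qquad u(\theta)=\langle v(\theta_0+\theta)\rangle_0 .\tag{3}$$

The brackets denote an average over the equilibrium distribution $f_0$. The function $u$ is odd and $2\pi$-periodic, and $u'\le1$. Here and below, $u'$ includes the delta functions due to jumps. In the *cold limit* $f_0=\delta(\theta)$ we have $u=v$.

We introduce

$$L(p)=p\int_0^\infty u\,e^{-p\theta}d\theta=\int_0^\infty u'e^{-p\theta}d\theta .\tag{4}$$

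Linearizing Eq. (3) with $X=x+X_1e^{-iwt}$ gives the static characteristic $J=L(y)$ and the conductivity

$$\frac{\sigma(\omega)}{\sigma_0}=\frac{y}{iw}\,[L(y-ir)-L(y)] .\tag{5}$$

This is the relation between static and dynamic response used in Refs. [4,7]. The gain $G$ and the static differential conductivity $S$ are

$$G=-\frac{\mathrm{Re}\,\sigma(\omega)}{\sigma_0}=\frac yw\,\mathrm{Im}\,L(y+ir),\qquad S=\frac{\sigma(0)}{\sigma_0}=-y^2L'(y).\tag{6}$$

We call a miniband *single-valley* if its longitudinal energy separates from the transverse one and does not decrease on $0\le\theta\le\pi$. All the laws of Ref. [4] are of this kind. At any temperature,

$$u(\theta)=\int_0^\pi v(\theta')\,[f_0(\theta'-\theta)-f_0(\theta'+\theta)]\,d\theta' .$$

The bracket is nonnegative for $0<\theta<\pi$, because $f_0$ decreases with the distance from the zone center. Hence

$$0\le u(\theta)\le\theta,\qquad u'\le1\qquad(0<\theta<\pi).\tag{7}$$

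For cold single-valley minibands we also include the phonon model of Ref. [4]. An electron reaching $\theta=\pi$ returns to $\theta=0$ with probability $\alpha$, and is otherwise Bragg reflected. Equations (3)–(6) remain valid if $u(\theta)$ denotes the mean velocity after a total momentum gain $\theta$.

The motion restarts after a gain $\pi$ with probability $\alpha$, and after a gain $2\pi$ with probability $1-\alpha$. Summing over these cycles gives

$$L(p)=-\int_0^\pi u\,\partial_\theta c\;d\theta,\qquad c(\theta;p)=\frac{e^{-p\theta}+(1-\alpha)e^{-p(2\pi-\theta)}}{(1-e^{-\pi p})\,[1+(1-\alpha)e^{-\pi p}]} .\tag{8}$$

One has $\int_0^\pi c\,d\theta=1/p$. For $\alpha=0$, Eq. (8) holds at any temperature, with $c=\cosh p\varphi/\sinh\pi p$ and $\varphi=\pi-\theta$.

We shall use the *step law* $u=\max(0,\varphi_1-\varphi)$, which has mass $m$ within a distance $\varphi_1$ of the zone edge and is flat elsewhere. For this law

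$$L(p)=\int_{\pi-\varphi_1}^{\pi}c\,d\theta-\varphi_1c(\pi;p).\tag{9}$$

Any law that is flat near $\theta=0$ is understood as the limit of laws with a small admixture of the parabolic one, $u=\theta$.

## III. Limits on bias and gain for an arbitrary miniband

We first take $\alpha=0$ and allow any three-dimensional dispersion law. The equilibrium distribution is $f_0=F(\varepsilon)$, with $F$ nonincreasing. Consider

$$U(\theta)=\int_0^\theta u\,d\theta'=\langle\varepsilon(\theta_0+\theta)-\varepsilon(\theta_0)\rangle_0 .$$

This function is even and periodic. It is also nonnegative, by the rearrangement principle familiar from plasma physics [10]. To see this, let $\Phi'=F$. Since $\Phi$ is concave,

$$\Phi(\varepsilon(\theta_0+\theta))-\Phi(\varepsilon(\theta_0))\le F(\varepsilon(\theta_0))\,[\varepsilon(\theta_0+\theta)-\varepsilon(\theta_0)],$$

and the left side integrates to zero over a period of $\theta_0$.

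A further integration by parts in Eq. (8) gives

$$J=L(y)=\frac{y^2}{\sinh\pi y}\int_0^\pi U(\theta)\cosh y\varphi\;d\theta\ \ge0 .\tag{10}$$

Taking the logarithmic derivative, we obtain

$$S=\frac Jx\left[B\coth B-2-\overline{y\varphi\tanh y\varphi}\right].\tag{11}$$

The bar denotes an average with the nonnegative weight $U\cosh y\varphi$, and this average is positive. The equation $B\coth B=2$ has the root $B_*=1.9150$. Therefore **in any miniband that carries a current, at any temperature, $S\ge0$ requires**

$$\Omega_c\tau<\pi/B_*=1.6405 .\tag{12}$$

The constant cannot be lowered. For a narrow step law, Eq. (9) gives $L\simeq\varphi_1^3y^2/(6\sinh\pi y)$. Thus at any bias satisfying Eq. (12), $S>0$ when $\varphi_1$ is small enough.

The eventual onset of negative conductivity follows from an old energy-balance argument [11], and critical fields of particular laws are discussed in Refs. [4–7]. Equation (12) shows that in this model no choice of dispersion law can combine long-lived Bloch oscillations with a rising characteristic.

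We turn to the gain. Equation (4) can be written as

$$L(p)=\frac1p-\int_0^\infty(1-u')\,e^{-p\theta}d\theta .$$

Consequently,

$$G=-\frac1{1+w^2}+\frac yw\int_0^\infty(1-u')\,e^{-y\theta}\sin r\theta\;d\theta .\tag{13}$$

Since $1-u'\ge0$, replacing the sine by unity can only increase the integral, which then equals $1/y-J$. Using $J\ge0$, we find that **every miniband obeying Eq. (1) satisfies**

$$G\le\frac{1-J/x}{w}-\frac1{1+w^2}\le\frac1w-\frac1{1+w^2}.\tag{14}$$

The same proof applies to the phonon model. Phonon emission produces only downward jumps of $u$, and $J\ge0$ follows from Eq. (8).

## IV. Optimal miniband dispersion law

We fix $x$, $w$ and $\alpha$. Let $G_*$ be the maximum of $G$ over the class (7), subject to $S\ge0$.

We assume that some member of the class has $S>0$. For $\alpha=0$ this is precisely condition (12). For $\alpha=1$ it holds at every bias, since the parabolic law then has $S=1-(B/2)^2/\sinh^2(B/2)$.

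We introduce a multiplier $\Lambda\ge0$. By Eqs. (6) and (8),

$$G+\Lambda S=\int_0^\pi u\,\psi'\,d\theta,\qquad \psi(\theta)=-\frac yw\,\mathrm{Im}\,c(\theta;y+ir)+\Lambda y^2\,\partial_yc(\theta;y).\tag{15}$$

The key quantity is the running maximum

$$\hat\psi(\theta)=\max_{\theta\le\theta'\le\pi}\psi(\theta'),\tag{16}$$

which is the construction in Riesz's "rising sun" lemma [12]. The function $\hat\psi$ is nonincreasing, while $\hat\psi-\psi$ is nonnegative and vanishes at $\theta=\pi$. Using $u\ge0$, $u(0)=0$ and $u'\le1$, we get

$$\int_0^\pi u\psi'\,d\theta=\int_0^\pi u\hat\psi'\,d\theta+\int_0^\pi u'(\hat\psi-\psi)\,d\theta\ \le\ \int_0^\pi(\hat\psi-\psi)\,d\theta .\tag{17}$$

This bound is attained. Since $\psi$ is analytic and nonconstant, the set where $\hat\psi>\psi$ consists of finitely many intervals, and $\hat\psi$ is constant on each. On each interval let $u$ equal the distance from its left end, and put $u=0$ elsewhere. This $u$ belongs to the class (7) and gives equality in Eq. (17).

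It remains to remove the multiplier. The class (7) is convex, and it is compact in $L^1$ by Helly's theorem. The attainable pairs $(S,G)$ therefore form a compact convex set, which does not meet the quadrant $S>0$, $G>G_*$.

A line separates these two sets. It cannot be the line $S=0$, because some law has $S>0$. Hence for some $\Lambda\ge0$ all laws obey $G+\Lambda S\le G_*$. Conversely, $\max(G+\Lambda S)\ge G_*$ for every $\Lambda\ge0$.

Finally, $\int_0^\pi\psi\,d\theta=(1+w^2)^{-1}-\Lambda$. **The exact maximal gain is therefore**

$$\boxed{\,G_*=\min_{\Lambda\ge0}\left[\Lambda+\int_0^\pi\hat\psi(\theta)\,d\theta\right]-\frac1{1+(\omega\tau)^2}\,}\tag{18}$$

For $\alpha=0$, Eq. (18) bounds the gain at every temperature. The bound is approached as $T\to0$, because $u\to v$ in $L^1$ and both $G$ and $S$ are continuous in this norm. For the same reason, slight rounding of the velocity jumps changes $G$ and $S$ only slightly.

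Every optimal law gives equality in Eq. (17) at a minimizing $\Lambda$. This forces $u'=1$ where $\hat\psi>\psi$, and $u=0$ where $\hat\psi$ decreases. Thus **an optimal miniband consists of finitely many parabolic arcs of mass $m$, joined by downward velocity jumps and flat parts.** If no two of the intervals touch, the optimal law is exactly the one constructed after Eq. (17). In particular, a superquadratic law with two different finite masses is never optimal.

## V. High-frequency conductivity of the sawtooth miniband

Equation (13) shows how to approach the limit (14): the velocity should drop where $\sin r\theta=1$. For an integer $N\ge1$ we put

$$a=\frac{\pi}{N+1/4},\qquad\theta_j=\left(j+\tfrac14\right)a\quad(j=0,\dots,N),$$

so that $\theta_N=\pi$. We define the *sawtooth law* by

$$v(\theta)=\begin{cases}\theta,&0<\theta<\theta_0,\\ \theta-\theta_{j-1},&\theta_{j-1}<\theta<\theta_j ,\end{cases}\tag{19}$$

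and operate it at $r=2N+\frac12$, that is, at $ra=2\pi$.

The periodic velocity drops resemble those in optic-phonon streaming [4,13]. Here they come from the band itself, and the short first tooth sets their phase. We work in the cold limit.

### Gain and static characteristic

Let $\ell=ay$ be the time needed to cross one tooth. At the operating point $\ell=2\pi/w$. If the teeth were continued to $\theta=\infty$, we would have

$$L_\infty(p)=\frac1p-e^{-pa/4}\left[\frac a4+\frac{a}{e^{pa}-1}\right].\tag{20}$$

For any $\alpha$, the true $u$ differs from the continued one only at $\theta>\pi$, and by at most $2a$. Equations (4) and (6) then give, for $B\ge1$,

$$|G-G_\infty|\le2\ell\sqrt{1+w^{-2}}\;e^{-B},\qquad|S-S_\infty|\le2\ell Be^{-B}.\tag{21}$$

From Eq. (20),

$$G_\infty=\frac{e^{-\ell/4}}{w}\left[\frac\ell4+\frac{\ell}{e^\ell-1}\right]-\frac1{1+w^2}\ \ge\ \frac1w-\frac{\pi}{w^2}-\frac1{1+w^2}.\tag{22}$$

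Here we used $\ell/(e^\ell-1)\ge1-\ell/2$ and $e^{-\ell/4}(1-\ell/4)\ge1-\ell/2$.

At an arbitrary bias, with $t=\ell/4$,

$$S_\infty=1-e^{-t}\left[t^2+\frac{4t^2}{e^{4t}-1}+\frac{4t^2}{\sinh^22t}\right].$$

The last term in the bracket is at most $12/(12+\ell^2)$. The first two terms obey

$$t^2+\frac{4t^2}{e^{4t}-1}\le t^2+\frac t{1+2t}\le t+\frac{t^2}2+\frac{t^3}6\le e^t-1,$$

where the middle inequality reduces to $2t^2-5t+9\ge0$. Hence $S_\infty\ge e^{-\ell/4}\ell^2/(12+\ell^2)$.

Combining this with Eq. (21) and $B=(N+\frac14)\ell$, we find that $S>0$ whenever

$$e^{N\ell}>2\left(N+\tfrac14\right)(12+\ell^2).\tag{23}$$

Lowering the bias increases $\ell$, and $e^{N\ell}/(12+\ell^2)$ increases with $\ell$. So if Eq. (23) holds at the operating point, it holds at every lower bias.

For a given large $w$ we now choose

$$N=\lceil(w/\pi)\ln w\rceil ,\tag{24}$$

which corresponds to $B\ge2\ln w$ and $\Omega_c\tau\simeq\pi/(2\ln w)$. Equation (23) is then satisfied. **For any $\alpha$, the current rises monotonically from zero bias to the operating point, and**

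$$G=\frac1{\omega\tau}-O\!\left(\frac1{(\omega\tau)^2}\right).\tag{25}$$

By Eq. (14), no miniband can improve the leading term, even if it has several valleys or is biased into negative static conductivity.

### Fixed bias

The low bias in Eq. (24) is not essential. For $\alpha=0$, Eq. (8) gives

$$L(p)=\frac1p-\sum_{j=0}^Na_j\frac{\cosh p\varphi_j}{\sinh\pi p},\qquad G=\frac yw\sum_{j=0}^Na_j\frac{\cosh y\varphi_j}{\cosh B}-\frac1{1+w^2},\tag{26}$$

where $\varphi_j=(N-j)a$, $a_0=a/4$, and $a_j=a$ for $j\ge1$.

We fix any $x<1.6405$ and let $N\to\infty$. The sum is a Riemann sum, so $G=w^{-1}\tanh B+O(w^{-2})$.

By Eq. (21), $S\ge-O(1/w)$. An admixture, of weight $O(1/w)$, of a step law with $S>0$ makes $S$ positive. This changes $G$ by $O(w^{-2})$, because the step law has $|G|=O(1/w)$, as shown in Eq. (28) below.

In the other direction, for $\Lambda=0$ and $r=2N+\frac12$ we have $\hat\psi\le(y/w)\cosh y\varphi/\cosh B$. Equation (18) then gives $G_*\le w^{-1}\tanh B$. At these frequencies, therefore,

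$$G_*=\frac{\tanh(\pi/\Omega_c\tau)}{\omega\tau}+O\!\left(\frac1{(\omega\tau)^2}\right).\tag{27}$$

The coefficient exceeds $0.957$ throughout the range (12).

### Comparison with earlier laws

For the cold sinusoidal law $u=\sin\theta$ with $\alpha=0$,

$$G=\frac{x^2-w^2-1}{(1+x^2-w^2)^2+4w^2}.$$

Its maximum over the bias is $1/[4(1+\sqrt{1+w^2})]$, and it is reached where $S<0$. Equation (25) is asymptotically four times larger.

Next consider the laws in which $u'$ is nonnegative and nondecreasing on $(0,\pi)$. These include the parabolic law and all superquadratic laws of Refs. [4–6]. Each is a mixture of step laws with total weight at most one.

In Eq. (9) we have $\varphi_1\le\pi$. For $\alpha=0$ and $\sinh B\ge1$, we have $|\mathrm{Im}\,c(\pi;y+ir)|\le1/\cosh B$. For $\alpha=1$, the corresponding bound is $1/(2\sinh B)$. Evaluating the integral term in Eq. (9) as well, we get in the cold limit

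$$|G|\le\frac{B}{w\cosh B}+\frac{\coth B}{w^2}\quad(\alpha=0),\qquad|G|\le\frac{B}{2w\sinh B}+\frac{\coth(B/2)}{w^2}\quad(\alpha=1).\tag{28}$$

For $\alpha=0$, the condition $S\ge0$ implies $B>B_*$, so the leading coefficient is below $0.553$. For $\alpha=1$ it is below $1/2$.

The advantage is already present at moderate frequencies. For $N=2$, $\Omega_c\tau=1$ and $\omega\tau=4.5$, substitution in Eq. (26) gives $G=0.092$ and $S=0.027$. At the same frequency, the parabolic law has $G\le B/(w\cosh B)-1/(1+w^2)<0.035$ throughout its rising branch $\Omega_c\tau\le1.174$ [4]. The sinusoidal law has $G<0.045$ at any bias.

## VI. Stability against space-charge waves

The sign of $S$ describes only slow, long-wavelength perturbations. To treat all wavelengths we use the Boltzmann–Poisson system with the particle-conserving collision term of Ref. [14]. We take $\alpha=0$, an unbounded medium, and a nondegenerate gas with separable longitudinal motion:

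$$\partial_tf+v\,\partial_zf+X\partial_\theta f=\rho f_0-f,\qquad\partial_zX=\beta(\rho-1),\qquad\rho=\int f\,d\theta .\tag{29}$$

Here $z$ is in units of $\hbar\tau/md$ and $\int f_0\,d\theta=1$. The doping enters through $\beta=\omega_p^2\tau^2$, where $\omega_p^2=ne^2/m\epsilon_L$ and $\epsilon_L$ is the lattice permittivity.

The stationary distribution is $f_c=\int_0^\infty e^{-s}f_0(\theta-xs)\,ds$. Perturbations proportional to $e^{\lambda t+iqz}$ obey

$$(\lambda+1+iqv+x\partial_\theta)f_1=\rho_1f_0-X_1\partial_\theta f_c,\qquad iqX_1=\beta\rho_1 .$$

We multiply the first equation by

$$R(\theta)=\int_0^\infty\exp\left[-(1+\lambda)t-iq\int_0^tv(\theta+xt')\,dt'\right]dt$$

and integrate over $\theta$. This gives $\rho_1=\rho_1\int f_0R\,d\theta+X_1\int f_cR'\,d\theta$. The dispersion relation is therefore

$$D(\lambda,q)\equiv1-A+\beta\Sigma=0,\tag{30}$$

$$A=\left\langle\int_0^\infty e^{-s}\chi(s)\,ds\right\rangle_0,\qquad\Sigma=\left\langle\int_0^\infty\!ds\int_0^s\!ds'\,e^{-s}\frac{\chi(s)}{\chi(s')}\,[V(s)-V(s')]\right\rangle_0 ,\tag{31}$$

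where $V(s)=v(\theta_0+xs)/x$ and $\chi(s)=\exp[-\lambda s-iqx\int_0^sV\,ds']$. In particular,

$$\Sigma(0,0)=y\int_0^\infty(s-1)e^{-s}u(xs)\,ds=S .$$

The function $D$ is analytic and bounded for $\mathrm{Re}\,\lambda>0$, and continuous up to the imaginary axis. As in the Penrose method [15], it suffices to examine that axis. A positive lower bound for $\mathrm{Re}\,D$ there extends to the half-plane by the minimum principle, and so excludes growing and undamped modes.

On the axis $|\chi|=1$, and

$$P\equiv\mathrm{Re}(1-A)=\tfrac12\left\langle\int_0^\infty e^{-s}|\chi-1|^2ds\right\rangle_0\ge0 .\tag{32}$$

### Any miniband at low doping

Let $|v|\le v_m$. We use $|\chi(s)/\chi(s')-1|\le|\chi(s)-1|+|\chi(s')-1|$ and the Cauchy–Schwarz inequality to obtain

$$|\Sigma-S|\le\frac{2v_m}x\left\langle\int_0^\infty(1+s)e^{-s}|\chi-1|\,ds\right\rangle_0\le\frac{2v_m}{x}\sqrt{10P}.$$

Minimizing over $P$ gives $\mathrm{Re}\,D\ge\beta S-10\beta^2v_m^2/x^2$. Thus **at any temperature all axial waves are damped if**

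$$0<\beta<\frac{Sx^2}{10v_m^2}.\tag{33}$$

Conversely, let $S<0$. The real function $D(\lambda,0)$ goes from $\beta S<0$ at $\lambda=0$ to unity as $\lambda\to+\infty$. It has a positive zero, which persists in the right half-plane for small $q\neq0$ by Rouché's theorem. The sign of $S$ is therefore the correct criterion at low doping.

### The sawtooth miniband at high doping

For the cold sawtooth law with $N$ given by Eq. (24), a much larger doping is allowed. We set $\beta=\gamma/\ell^2$ with $\gamma=0.4$, and let $w\to\infty$. All error estimates below are uniform in $q$ and in imaginary $\lambda$.

Continuing the teeth past the zone edge affects only times $s>B$. It changes $A$ by at most $2e^{-B}$ and $\Sigma$ by at most $3\ell(1+B)e^{-B}$. The resulting change of $D$ is $O(w^{-1}\ln w)$.

For the continued teeth we write $\int_0^sV\,ds'=\ell s/2-\ell^2Y(s)$. Then $0\le Y\le7/32$. For $s\ge\ell/4$ the function $Y$ is periodic:

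$$Y=\frac3{32}+\frac{h(1-h)}2,\qquad s=\left(j+\tfrac14+h\right)\ell,\quad0\le h\le1 .$$

Its mean value is $\bar Y=17/96$.

We put $\kappa=qx\ell^2$, so that $\chi=e^{i\xi s+i\kappa Y}$ with real $\xi$. We decompose $\xi=\delta+2\pi\nu/\ell$, with integer $\nu$ and $|\delta|\le\pi/\ell$, and define

$$\zeta=1-i\delta,\qquad g(s)=e^{2\pi i\nu s/\ell+i\kappa Y(s)} .$$

Let $\mu$ be the mean of $g$ over a period. By complex conjugation and continuity in $q$, it suffices to consider $\kappa>0$.

We need one averaging formula. If $|Q|\le1$ and $Q$ is $\ell$-periodic for $s\ge\ell/4$, with mean $\bar Q$, then

$$\int_0^\infty e^{-\zeta s}Q\,ds=\frac{\bar Q}\zeta+O(\ell).\tag{34}$$

Indeed, making $Q$ periodic from $s=0$ changes the integral by at most $\ell/2$. The integral is then the product of $\int_0^\ell e^{-\zeta s}Q\,ds=\ell\bar Q+O(|\zeta|\ell^2)$ and $(1-e^{-\zeta\ell})^{-1}=(\zeta\ell)^{-1}+O(1)$.

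Equation (34) gives $A=\mu/\zeta+O(\ell)$. To evaluate $\Sigma$ we put $s=s'+t$ and

$$H(s',t)=\frac{e^{i\kappa[Y(s'+t)-Y(s')]}-1}{i\kappa},\qquad|H|\le\frac7{32}.$$

The integrand in Eq. (31) equals $-\ell^2e^{-s'-t+i\xi t}\,\partial_{s'}H$. Integration by parts in $s'$ gives

$$\Sigma=\ell^2\int_0^\infty dt\,e^{-t+i\xi t}\left[H(0,t)-\int_0^\infty e^{-s'}H(s',t)\,ds'\right].$$

The mean of $e^{2\pi i\nu t/\ell}H(s',t)$ over $t$ is $[\mu g^*(s')-\delta_{\nu0}]/i\kappa$, where $\delta_{\nu0}$ is the Kronecker symbol. Applying Eq. (34) first in $t$ and then in $s'$, we obtain

$$\Sigma=\ell^2\left[\frac{\mu-|\mu|^2}{i\kappa\zeta}+O(\ell)\right].$$

Consequently,

$$D=1-\frac M\zeta+O\!\left(\frac{\ln w}w\right),\qquad M=\mu\left[1+\frac{i\gamma}\kappa(1-\mu^*)\right].\tag{35}$$

Since $|\zeta|\ge1$, it is enough to show that $|M|\le0.99$. There are three cases. We write $\mathrm{sinc}\,b=(\sin b)/b$.

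1. **$\nu=0$ and $\kappa\le12$.** Here $|1-\mu|\le\kappa\bar Y$ and $\mathrm{Im}\,\mu\ge\kappa\bar Y\,\mathrm{sinc}(21/8)>0.18\,\kappa\bar Y$. Therefore
$$|M|^2\le1-\frac{2\gamma}\kappa\mathrm{Im}\,\mu+\frac{\gamma^2}{\kappa^2}|1-\mu|^2\le1-0.36\,\gamma\bar Y+\gamma^2\bar Y^2<0.98 .$$

2. **$\nu\ne0$ and $\kappa\le12$.** Subtracting the constant $e^{5i\kappa/32}$ from $e^{i\kappa Y}$ does not change $\mu$. On each full tooth $|Y-5/32|\le1/16$, so $|\mu|\le\kappa/16\le3/4$. Hence $|M|\le|\mu|+\gamma|\mu|(1+|\mu|)/\kappa<0.8$.

3. **$\kappa\ge12$.** We write $|\mu|^2$ as a double integral and integrate at fixed separation $h$:
$$|\mu|^2=2\int_0^1(1-h)\cos(2\pi\nu h)\,\mathrm{sinc}\frac{\kappa h(1-h)}2\,dh\le\int_0^1\mathrm{sinc}[6h(1-h)]\,dh .$$
The inequality uses the symmetry $h\to1-h$ and the fact that $|\mathrm{sinc}\,b|\le\mathrm{sinc}\,b_0$ when $b\ge b_0$ and $0\le b_0\le3/2$. With $\mathrm{sinc}\,b\le1-b^2/6+b^4/120$, the last integral is at most $1-1/5+3/175$. Thus $|\mu|<0.91$ and $|M|<0.91\,(1+1.91\gamma/12)<0.97$.

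It follows that $\mathrm{Re}\,D\ge0.005$ on the imaginary axis when $w$ is large enough. Since $\mathrm{Re}\,D=P+\beta\,\mathrm{Re}\,\Sigma$ with $P\ge0$, a positive lower bound also holds for every smaller positive $\beta$.

Finally, $0.4/\ell^2>w^2/100$. Therefore **for all sufficiently large $\omega\tau$, the sawtooth miniband of Eqs. (19) and (24) has no growing or undamped axial space-charge wave whenever**

$$0<\omega_p\le\omega/10 .\tag{36}$$

At the upper end of this range, Eq. (25) gives $\mathrm{Im}\,\epsilon(\omega)/\epsilon_L=-\beta G/w\to-0.01$. The amplification per wavelength thus stays finite as $\omega\tau\to\infty$.

## VII. Conclusions

We have solved the problem of the optimal miniband dispersion law raised in Ref. [4]. For single-valley minibands, the maximal gain at nonnegative static differential conductivity is given by Eq. (18). The optimal law is built from parabolic arcs of the lightest available mass, separated by velocity drops and flat parts. For arbitrary minibands, the bias and the gain are limited by Eqs. (12) and (14).

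The sawtooth law attains the gain limit asymptotically. It does so with a monotonic current-voltage characteristic and with stability at all axial wavelengths, up to the doping (36).

These results belong to the semiclassical single-miniband model with a constant relaxation time. The upper bounds hold at all temperatures, but they are reached only in the cold limit. The stability analysis is linear and does not cover oblique waves or contacts.

The sawtooth band is a lower envelope of displaced parabolas of mass $m$, which suggests using structures with several coupled transverse channels. Finding such a structure, with gaps large enough to suppress Zener tunneling, remains an open problem.
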